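\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\qb}{\bar{\mathfrak q}}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\cf}{\mathfrak f}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\om}{\omega}
\newcommand{\debar}{\bar\partial}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Dolbeault cohomology of line bundles on compact nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=\Gamma\backslash G$ be a compact nilmanifold with an invariant complex structure. We compute $H^{p,q}(M,L)$ for every holomorphic line bundle $L$ on $M$. Up to a multiplicity and a shift in degree, it is the cohomology of $\g^{0,1}$ with values in a highest weight module determined by the curvature of $L$. For trivial $L$ this is the recent theorem that invariant forms compute the Dolbeault cohomology of $M$; for tori it is the index theorem of Mumford and Kempf. As an application we compute the Dolbeault cohomology of the solvmanifolds which fibre holomorphically in nilmanifolds over a nilmanifold. Their Hodge numbers can be unbounded when only the lattice varies.
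\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected nilpotent Lie group of dimension $2n$ with Lie algebra $\g$, let $J$ be a left invariant complex structure on $G$, and let $M=\Gamma\backslash G$ for a lattice $\Gamma$. We write $\q=\g^{0,1}$. A finite dimensional $\q$-module $E$ defines a holomorphic vector bundle $\mathcal E$, whose Dolbeault complex is the Lie algebra complex $C^*(\q,C^\infty(M)\otimes E)$. We call $E$ \emph{unipotent} if $\q$ acts by nilpotent operators. The main example is the module $\Lambda^{p,0}$ of invariant $(p,0)$-forms, which defines $\Omega^p$.

Console and Fino \cite{CF} proved that the inclusion of the invariant forms induces an isomorphism
\begin{equation}\label{iso}
H^q(\q,\Lambda^{p,0})\cong H^{p,q}_{\debar}(M)
\end{equation}
when $J$ is rational, and that \eqref{iso} is an open condition on $J$. Other cases were treated in \cite{Sak,CFGU,FRR}. Recently Hasegawa, Sillari and Tomassini \cite{HST} proved \eqref{iso} for every $J$. On the other hand, Ornea and Verbitsky \cite{OV} showed that invariant forms no longer suffice when one takes coefficients in a flat line bundle, even on a Kodaira surface. Our aim is to find the form of \eqref{iso} which holds for all line bundles.

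Let $\om$ be a closed real $(1,1)$-form on $\g$, with kernel $\kk$. Let $r$ and $s$ be the numbers of positive and negative eigenvalues of the Hermitian form $\om(x,Jx)$, so that $r+s+\dim_\C\kk=n$. Consider the central extension $\tilde\g=\g\oplus\R Z$ with bracket $[x,y]-\om(x,y)Z$, its simply connected group $\tilde G$, and the algebra $U=U(\tilde\g_\C)/(Z-i)$. Since $\om$ has type $(1,1)$, both $\q$ and $\qb$ are Lie subalgebras of $U$, and $U=\C\oplus(\qb U+U\q)$. Let $\epsilon:U\to\C$ be the projection. We attach two objects to $\om$:
\begin{itemize}
\item the highest weight module $W_\om=U/\{u\mid\epsilon(Uu)=0\}$;
\item the irreducible unitary representation $\pi_\om$ of $\tilde G$ which corresponds, in Kirillov's theory, to the linear form $\ell$ with $\ell|_\g=0$ and $\ell(Z)=1$.
\end{itemize}
Note that $W_0=\C$. Our main result is the following.

\begin{thmA}
Let $L$ be any holomorphic line bundle on $M$.

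\noindent {\rm(i)} $L$ has a Hermitian metric, unique up to a constant, whose curvature $\Theta$ is invariant.

\noindent {\rm(ii)} Let $\om=i\Theta$, and let $m(L)$ be the (finite) multiplicity of $\pi_\om$ in $L^2(M,L)$. For every unipotent $\q$-module $E$ and every $q$,
$$H^q(M,L\otimes\mathcal E)\cong\C^{m(L)}\otimes H^{q-s}(\q,W_\om\otimes E).$$
In particular $H^{p,q}_{\debar}(M,L)\cong\C^{m(L)}\otimes H^{q-s}(\q,W_\om\otimes\Lambda^{p,0})$.
\end{thmA}

Thus the lattice enters only through the integer $m(L)$, which can be counted by the formula of Howe and Richardson \cite{Ho,Ri}. Every finite dimensional $\q$-module is a sum of unipotent modules twisted by characters, so all the bundles $L\otimes\mathcal E$ are covered. Part (i) also follows from the results of \cite{HST} on Bott--Chern cohomology; the new part is (ii).

\begin{cor}
In the situation of Theorem A:

\noindent {\rm(1)} $H^q(M,L\otimes\mathcal E)=0$ unless $s\le q\le n-r$, and $h^s(M,L)=h^{n-r}(M,L)=m(L)$.

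\noindent {\rm(2)} If $\q+\kk_\C$ is a subalgebra, for instance if $\kk$ is an ideal, then
$$H^q(M,L\otimes\mathcal E)\cong\C^{m(L)}\otimes H^{q-s}(\kk^{0,1},E).$$

\noindent {\rm(3)} If $\kk=0$, then $h^{p,s}(M,L)=\binom np|c_1(L)^n|/n!$ and $h^{p,q}(M,L)=0$ for $q\ne s$.

\noindent {\rm(4)} If $\om=0$, then $m(L)=1$ if $L$ is trivial and $m(L)=0$ otherwise.
\end{cor}

For trivial $L$ we recover \eqref{iso}, by a proof different from that of \cite{HST}. For tori we recover the theorem of Mumford and Kempf (see \cite[Chapter 3]{BL}).

We deduce Theorem A from a statement in which no lattice occurs. By an \emph{$\om$-representation} we mean an irreducible unitary representation $\pi$ of $\tilde G$ in which $Z$ acts as $i$. We write $\pi^\infty$ for its space of smooth vectors.

\begin{thmB}
Let $\pi$ be an $\om$-representation and $E$ a unipotent $\q$-module. If $\pi\not\cong\pi_\om$, then $H^*(\q,\pi^\infty\otimes E)=0$. Moreover
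$$H^q(\q,\pi_\om^\infty\otimes E)\cong H^{q-s}(\q,W_\om\otimes E).$$
\end{thmB}

When $\kk=0$, the orbit of $\ell$ is flat and $\q\oplus\C Z$ is a totally complex polarization. This is the setting of Penney \cite{Pe} and Rosenberg \cite{Ro}, who proved that the cohomology is concentrated in one degree, as conjectured by Moscovici and Verona. In Theorem B the orbit need not be flat, and $\q$ need not lie in a polarization.

Line bundles appear even in the untwisted problem once $G$ is solvable. For a character $\nu$ of $\q$, let $L_\nu$ be the line bundle defined by the module $\C_\nu$. Its constant metric has invariant curvature, and we write $W_\nu$ and $s_\nu$ for the corresponding module and index.

\begin{thmC}
Let $M=\Gamma\backslash G$ be a compact solvmanifold, with $G$ simply connected and with an invariant complex structure $J$. Suppose that $\g$ has a $J$-invariant nilpotent ideal $\cf$ such that $\cb=\g/\cf$ is nilpotent and $\Gamma\cap F$ is a lattice in $F=\exp\cf$. Let $B=\Gamma F\backslash G$. Then
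$$H^{p,q}_{\debar}(M)\cong\bigoplus_\nu\C^{m(L_\nu)}\otimes H^{q-s_\nu}(\g^{0,1},W_\nu\otimes\C_{-\nu}\otimes\Lambda^{p,0}).$$
Here $\nu$ runs over the finitely many weights of $\cb^{0,1}$ in $H^*(\cf^{0,1},\Lambda^{p,0})$, and $L_\nu$, $W_\nu$, $s_\nu$ refer to the nilmanifold $B$.
\end{thmC}

The summand $\nu=0$ is the invariant cohomology. The hypothesis holds whenever the nilradical is $J$-invariant. Finite dimensional models in that case were obtained, under further assumptions, in \cite{Ka,CFK}. Theorem C does not apply to all solvmanifolds, for instance not to Inoue surfaces, and we have no formula in that generality.

This paper is organized as follows. Section 2 collects what we use from Kirillov's theory. In Section 3 we introduce a spectral sequence which reduces the problem to modules on which $\q$ acts locally nilpotently. In Section 4 we classify these modules and obtain the vanishing in Theorem B. In Section 5 we complete the proof of Theorem B by induction along $J$-invariant ideals, as in \cite{Sa,CF}. Since we work with one representation at a time, these ideals need not be rational. Theorems A and C are proved in Sections 6 and 7, and Section 8 contains two examples.

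\section{Representations associated to a closed $(1,1)$-form}

In Sections 2--5 we fix $(\g,J,\om)$. Let $G_\C$ be the complexification of $G$, and put $Q=\exp\q$, $\bar Q=\exp\qb$. The group $G_\C$ acts on $U$ by $\Ad$. This action is rational and preserves every two-sided ideal. Multiplication $\bar Q\times Q\to G_\C$ is an isomorphism of varieties: the orbit of the identity under $\bar Q\times Q$ is open, it is closed because the group is unipotent, and its stabilizer is trivial. This factorization is also basic in \cite{HST}.

Let $*$ be the antilinear anti-involution of $U$ with $x^*=-x$ for $x\in\g$. It exchanges $\q$ and $\qb$. We use the following known facts.

\smallskip
\noindent{\bf(K1)} For an $\om$-representation $\pi$, the annihilator $I_\pi\subset U$ of $\pi^\infty$ is $*$-stable and determines $\pi$ up to equivalence. The quotient $A_\pi=U/I_\pi$ is a Weyl algebra (possibly $\C$), hence simple \cite{Di1}, \cite[Section 4.1]{CG}.

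\smallskip
\noindent{\bf(K2)} Let $\h\subset\g$ be a subalgebra which is a maximal isotropic subspace for $\om$, and put $H=\exp\h$, $\tilde H=\exp(\h\oplus\R Z)$. Then $\pi_\om$ acts by right translations on the functions on $\tilde G$ satisfying $f(hg)=e^{i\ell(\log h)}f(g)$ for $h\in\tilde H$. In Mal'cev coordinates $H\backslash G\cong\R^k$, the space $\pi^\infty_\om$ is the Schwartz space $\Sch(\R^k)$. The elements of $\g$ act by first order operators, and $A_{\pi_\om}$ is the algebra of all differential operators with polynomial coefficients \cite[Section 4.1]{CG}.

\smallskip
\noindent{\bf(K3)} For finite dimensional $E$, the complex $C^*(\q,\pi^\infty\otimes E)$ has a Hodge decomposition, with a finite dimensional harmonic space and a continuous Green operator. Indeed, let $(x_a)$ be an orthonormal basis of $\g$ for a Hermitian metric, and $\Delta=-\sum\pi(x_a)^2$. The Laplacian of the complex is $\frac12\Delta$ plus terms of order at most one. The operator $1+\Delta$ has compact inverse, and its powers define the Sobolev spaces of $\pi$ \cite{NS,Go}, so the usual proof applies.

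\section{A spectral sequence for locally nilpotent vectors}

Let $V$ be a $\q$-module. We regard $\OO(Q)\otimes V$ as the space of polynomial maps $f:Q\to V$. It carries two commuting actions of $\q$:
$$(\lambda(x)f)(g)=\tfrac d{dt}\big|_0f(e^{-tx}g),\qquad(\theta(x)f)(g)=\tfrac d{dt}\big|_0f(ge^{tx})+x\cdot f(g).$$
Using $\theta$, define
$$\Phi^j(V)=H^j(\q,\OO(Q)\otimes V)=\varinjlim H^j(\q,V\otimes E),$$
where $E$ runs over the finite dimensional subspaces of $\OO(Q)$ stable under right translations. These $E$ are unipotent. The action $\lambda$ on $\Phi^j(V)$ is locally nilpotent. The $\Phi^j$ are Zuckerman's functors in the form given by Duflo and Vergne \cite{DV}; we prove the two properties that we need.

\begin{lemma}\label{ss}
Let $E$ be a finite dimensional $\q$-module and $E_0$ its generalized weight space of weight zero. Let $\q\oplus\q$ act on $\OO(Q)\otimes V\otimes E$, the first summand by $\lambda$ and on $E$, the second by $\theta$. Restriction to the diagonal, followed by evaluation at the identity, gives an isomorphism
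$$H^*(\q\oplus\q,\OO(Q)\otimes V\otimes E)\cong H^*(\q,V\otimes E_0)\subset H^*(\q,V\otimes E).$$
In particular, for unipotent $E$ there is a spectral sequence, natural in $V$,
$$H^a(\q,\Phi^b(V)\otimes E)\Longrightarrow H^{a+b}(\q,V\otimes E).$$
\end{lemma}

\begin{proof}
We first take the cohomology of the first summand with values in $\OO(Q)\otimes E$. The nonzero weights of $E$ contribute nothing, because a nilpotent Lie algebra has no cohomology in a finite dimensional module without the weight zero. So let $E$ be unipotent. We then get the polynomial de Rham cohomology of the affine space $Q$ with values in a trivial flat bundle. It is concentrated in degree zero, where it consists of the maps $g\mapsto ge$, $e\in E$. Hence $v\otimes e\mapsto(g\mapsto v\otimes ge)$ embeds $C^*(\q,V\otimes E)$ quasi-isomorphically in the total complex, as cochains on the second summand. The map in the statement is a left inverse of this embedding. Taking instead the cohomology of the second summand first gives the spectral sequence.
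\end{proof}

For a quotient $A$ of $U$, let $\CC(A)$ be the category of left $A$-modules on which $\q$ acts locally nilpotently. The group $Q$ acts rationally on any such module, compatibly with $\Ad$. Every nonzero object contains a nonzero vector killed by $\q$.

\begin{lemma}\label{zuck}
If $V$ is an $A$-module, the formula $(uf)(g)=(\Ad(g^{-1})u)f(g)$ makes $\Phi^j(V)$ an object of $\CC(A)$, on which $\q\subset U$ acts by $\lambda$.
\end{lemma}

\begin{proof}
The formula defines an action of $A$ on $\OO(Q)\otimes V$ which commutes with $\theta$. View $C^*(\q,\OO(Q)\otimes V)$ as the polynomial de Rham complex of $Q$ with values in the flat bundle defined by $V$. Let $x\in\q$. The difference between the new action of $x$ and $\lambda(x)$ is given, at the point $g$, by $\theta(\Ad(g^{-1})x)$ acting on the coefficients with respect to left invariant forms. This is the covariant Lie derivative along the right invariant vector field $x$. By Cartan's formula it is zero in cohomology.
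\end{proof}

\section{The highest weight module}

\begin{lemma}\label{exact}
Let $A$ be a simple quotient of $U$ with $A\neq\qb A$. Then the functor $N\mapsto N/\qb N$ is exact on $\CC(A)$, and it sends nonzero modules to nonzero spaces.
\end{lemma}

\begin{proof}
For $N\in\CC(A)$, let $\tilde N=\OO(G_\C)\otimes N$, with $(af)(g)=(\Ad(g^{-1})a)f(g)$. Left translations give a rational action of $G_\C$ on $\tilde N$, compatible with $\Ad$.

We claim that $\tilde N$ is a free $A$-module. Let $N'\ne\tilde N$ be a $G_\C$-stable submodule. Since $G_\C$ is unipotent, $\tilde N/N'$ contains a fixed vector $v\neq0$. The annihilator of $v$ is a proper $\Ad$-stable left ideal of $A$. It is therefore two-sided, hence zero. So $Av$ is a $G_\C$-stable free submodule of $\tilde N/N'$, and the claim follows by transfinite induction.

Now write $g=g'g''$ with $g'\in\bar Q$, $g''\in Q$, and replace $f(g)$ by $g''\cdot f(g)$. After this change of variables, $a$ acts at $g$ by $\Ad(g'^{-1})a$. As $\Ad(g'^{-1})$ is a polynomial family of automorphisms of $\qb$, the subspace $\qb\tilde N$ becomes $\OO(G_\C)\otimes\qb N$. Thus, naturally in $N$,
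$$\tilde N/\qb\tilde N\cong\OO(G_\C)\otimes(N/\qb N).$$
The functor $N\mapsto\tilde N$ turns short exact sequences into exact sequences of free modules, which split. This gives exactness. If $N\neq0$, the left side is a nonempty direct sum of copies of $A/\qb A\ne0$.
\end{proof}

Choose $\h$ as in (K2). Then $A_{\pi_\om}$ is the algebra of differential operators on the affine space $Y=H_\C\backslash G_\C$. Let $o\in Y$ be the base point, and let $D\cong U\otimes_{U(\h_\C)}\C$ be the $A_{\pi_\om}$-module spanned by the derivatives of the Dirac distribution at $o$. Put $\q_0=\q\cap\h_\C$.

\begin{lemma}\label{delta}
$\Phi^j(D)\neq0$ for some $j$.
\end{lemma}

\begin{proof}
Let $U_j$ be the standard filtration of $U$, and filter $D$ by the $\q$-submodules $D_j=U(\q)U_j\otimes1$. By the Poincar\'e--Birkhoff--Witt theorem,
$$D_j/D_{j-1}\cong U(\q)\otimes_{U(\q_0)}S^j\big(\g_\C/(\q+\h_\C)\big).$$
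By Shapiro's lemma these modules have no $\q$-homology above degree $d=\dim\q_0$. Therefore $H_d(\q,D_0)=H_d(\q_0,\C)=\C$ injects into $H_d(\q,D)\cong H^{n-d}(\q,D)$. Now apply the spectral sequence of Lemma \ref{ss} with $E=\C$.
\end{proof}

\begin{lemma}\label{simple}
If $\pi\not\cong\pi_\om$, then $\CC(A_\pi)=0$. For $A=A_{\pi_\om}$ we have $A/A\q=W_\om$. This module is simple and $\dim W_\om^\q=1$.
\end{lemma}

\begin{proof}
Let $A=A_\pi$, and suppose that $\CC(A)\neq0$. Then $P=A/A\q$ is nonzero, and it belongs to $\CC(A)$. Applying $*$ we get $A\neq\qb A$, so Lemma \ref{exact} applies. It shows that
$$P/\qb P=U/(I_\pi+\qb U+U\q)$$
is nonzero. Hence $\epsilon(I_\pi)=0$ and $\dim P/\qb P=1$. By Lemma \ref{exact} again, $P$ is simple and $P^\q=\operatorname{End}_A(P)$ embeds in $\operatorname{End}(P/\qb P)=\C$.

The proper left ideal $\{u\mid\epsilon(Uu)=0\}$ contains the maximal left ideal $I_\pi+U\q$, so the two are equal. Thus $P=W_\om$, and the maximal ideal $I_\pi$ is the annihilator of $W_\om$. By (K1), at most one $\pi$ has $\CC(A_\pi)\neq0$. By Lemmas \ref{zuck} and \ref{delta}, $\pi_\om$ has this property.
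\end{proof}

Lemmas \ref{ss}, \ref{zuck} and \ref{simple} prove the first assertion of Theorem B.

From now on $A=A_{\pi_\om}$. The orbit $Y_0=oQ\subset Y$ is smooth, and it is closed because $Q$ is unipotent. Let $\ca\subset\OO(Y)\subset A$ be its ideal.

\begin{lemma}\label{semi}
Every $N\in\CC(A)$ is a direct sum of copies of $W_\om$, and $\ca$ acts on it locally nilpotently.
\end{lemma}

\begin{proof}
The ideal $\ca$ is $\Ad(Q)$-stable and acts locally nilpotently on $D$. So it acts locally nilpotently on each $\Phi^j(D)$. By Lemma \ref{simple}, every nonzero object of $\CC(A)$ contains $W_\om$. By Lemma \ref{delta}, $W_\om$ is therefore $\ca$-torsion. For general $N$, the $\ca$-torsion is an $A$-submodule, and the quotient by it has no $\ca$-torsion. This quotient cannot contain $W_\om$, so it is zero.

By Kashiwara's theorem \cite[Theorem 1.6.1]{HTT}, a module over $A$ supported on the smooth closed subvariety $Y_0$ is generated by $N_0=\{v\mid\ca v=0\}$. Now $N_0$ is a $Q$-equivariant module over $\OO(Y_0)$. Since $Y_0$ is homogeneous, $N_0$ is induced from the representation of $\exp\q_0$ on its fibre $N_0/\mathfrak mN_0$, where $\mathfrak m$ is the ideal of $o$.

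We claim that this representation is trivial. An element $x\in\q_0$ acts as a function plus a vector field which is tangent to $Y_0$ and vanishes at $o$. Such a field is a sum of terms of two kinds:
\begin{itemize}
\item $\phi\xi$, with $\phi\in\mathfrak m$ and $\xi$ tangent to $Y_0$; these map $N_0$ into $\mathfrak mN_0$;
\item $\phi\xi$, with $\phi\in\ca$; these act on $N_0$ as the function $-\xi(\phi)$.
\end{itemize}
So $x$ acts on the fibre by a scalar, which is zero because $x$ is locally nilpotent.

It follows that $N_0=\OO(Y_0)\cdot N_0^\q$. Hence $N$ is generated by vectors killed by $\q$, and it is a sum of copies of the simple module $A/A\q$.
\end{proof}

\section{Proof of Theorem B}

Write $\pi=\pi_\om$. We prove by induction on $n$ that
\begin{equation}\label{ind}
\Phi^j(\pi^\infty)=0\ \text{ for }j\neq s,\qquad\dim H^s(\q,\pi^\infty)=1.
\end{equation}
By Lemma \ref{ss}, the first assertion implies
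\begin{equation}\label{deg}
H^q(\q,\pi^\infty\otimes E)\cong H^{q-s}(\q,\Phi^s(\pi^\infty)\otimes E)
\end{equation}
for unipotent $E$. The second assertion then says that $\dim\Phi^s(\pi^\infty)^\q=1$, so that $\Phi^s(\pi^\infty)\cong W_\om$ by Lemmas \ref{simple} and \ref{semi}. Thus \eqref{ind} implies Theorem B.

For $n=0$ there is nothing to prove. Let $n>0$. By \cite[Corollary 1.4]{Sa}, $[\g,\g]+J[\g,\g]\neq\g$. So we can choose a $J$-invariant ideal $\g_1\supset[\g,\g]$ of real codimension $2$. The objects attached to $(\g_1,J,\om|_{\g_1})$ will carry the index $1$, and we assume \eqref{ind} for them.

Write $\q=\C X\oplus\q_1$. Let $\tau:Q\to\C$ be the homomorphism with kernel $Q_1$ and $X\tau=1$. Under right translations by $Q_1$ we have $\OO(Q)=\C[\tau]\otimes\OO(Q_1)$. Therefore
\begin{equation}\label{one}
H^j(\q_1,\OO(Q)\otimes\pi_1^\infty)=\C[\tau]\otimes\Phi_1^j(\pi_1^\infty)=0\quad\text{for }j\neq s_1.
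\end{equation}
For any $\q$-module $V$ there is the Hochschild--Serre sequence
\begin{equation}\label{hs}
0\to\operatorname{coker}\big(X|H^{j-1}(\q_1,V)\big)\to H^j(\q,V)\to\ker\big(X|H^j(\q_1,V)\big)\to0.
\end{equation}

Let $\g_1^\perp$ be the $\om$-orthogonal of $\g_1$ in $\g$. It is $J$-invariant. Since $\om$ is closed and $\g_1$ is an ideal, $\g_1^\perp$ is a subalgebra, and it acts on $\g_1$ by derivations preserving $\om|_{\g_1}$. Choose a complete flag $(\ca_j)$ in $\g_1$ consisting of ideals of $\g$, and let $\h_1=\sum_j\ker(\om|_{\ca_j})$ be Vergne's polarization \cite[Theorem 1.3.5]{CG}. It is a maximal isotropic subalgebra of $\g_1$, it contains $\g_1\cap\g_1^\perp$, and it is normalized by $\g_1^\perp$. There are three cases.

\medskip
\noindent{\it First case: $\kk\not\subset\g_1$.} Here $\g=\g_1+\kk$ and $s=s_1$. We take $\h=\h_1+\kk$ in (K2). Then $H\backslash G=H_1\backslash G_1$, so $\pi$ restricts to $\pi_1$ and $\pi^\infty=\pi_1^\infty$.

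By (K3), $X$ acts locally finitely on $H^s(\q_1,\OO(Q)\otimes\pi^\infty)$, which is a direct limit of finite dimensional spaces with an action of $X$. On this space $[X,\tau]=1$. It follows that $X$ is surjective. This is clear on the generalized eigenspaces with nonzero eigenvalue, and if $v$ is killed by a power of $X$, then
$$v=X\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,\tau^{k+1}X^kv.$$
By \eqref{one} and \eqref{hs}, $\Phi^j(\pi^\infty)=0$ for $j\neq s$.

By induction $H^{s-1}(\q_1,\pi^\infty)=0$, and $H^s(\q_1,\pi^\infty)$ is a line, on which $X$ acts by a scalar $c$. By \eqref{hs} it remains to show that $c=0$. There is a unitary character $\psi$ of $G/G_1$ with $d\psi(X)=-c$. By \eqref{hs}, $H^s(\q,(\pi\otimes\psi)^\infty)\neq0$. The first assertion of Theorem B gives $\pi\otimes\psi\cong\pi$. An intertwining operator commutes with the irreducible representation $\pi_1$, so it is a scalar. Hence $\psi=1$ and $c=0$.

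\medskip
\noindent{\it Second case: $\kk\subset\g_1$ and $\g_1^\perp\not\subset\g_1$.} Choose $x\in\g_1^\perp\setminus\g_1$, and put $y=Jx$, $X=x+iy$, $c=\om(x,y)$. Then $c\neq0$, since otherwise $x\in\kk$. We have $s=s_1$ if $c>0$ and $s=s_1+1$ if $c<0$. We take $\h=\h_1+\R y$.

Consider the functions $(t,g)\mapsto f(e^{tx}g)$, with $f\in\pi^\infty$ and $g\in\tilde G_1$. They identify $\pi^\infty$ with $\Sch(\R,\pi_1^\infty)$, and $\tilde G_1$ acts through $\pi_1$ on the values. For $v\in\g_1^\perp$, let $\delta_v$ be the operator on $\pi_1^\infty$ given by $\delta_v\phi(g)=\frac d{du}|_0\phi(e^{-uv}ge^{uv})$. In $\tilde\g$ we have $\Ad(e^{tx})y\in y-ctZ+\h_1$. Hence $x$ acts as $\partial_t+\delta_x$ and $y$ as $-ict+\delta_y$. So $X$ acts as $\partial_t+ct+\delta_x+i\delta_y$.

Let $E$ be unipotent, and put $K^j=H^j(\q_1,\pi_1^\infty\otimes E)$. This space is finite dimensional by (K3). Applying the Green operator to the values, we get
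$$H^j(\q_1,\pi^\infty\otimes E)=\Sch(\R)\otimes K^j.$$
On this space $X$ acts as $\partial_t+ct+T$, with $T\in\operatorname{End}K^j$ independent of $t$. If $c>0$, this operator is surjective, and its kernel consists of the functions $e^{-ct^2/2-tT}v$, $v\in K^j$. If $c<0$, it is injective, and $\phi\mapsto\int e^{ct^2/2+tT}\phi(t)\,dt$ identifies its cokernel with $K^j$. In both cases \eqref{hs} gives isomorphisms, natural in $E$,
$$H^{j+s}(\q,\pi^\infty\otimes E)\cong H^{j+s_1}(\q_1,\pi_1^\infty\otimes E).$$
Taking $E=\C$ gives the second half of \eqref{ind}. Passing to the limit over $E\subset\OO(Q)$ and using \eqref{one} gives the first half.

\medskip
\noindent{\it Third case: $\g_1^\perp\subset\g_1$.} Here $\dim_\C\kk_1=\dim_\C\kk+1$ and $(r,s)=(r_1+1,s_1+1)$. We take $\h=\h_1$, so that $\pi$ is induced from $\pi_1$.

Let $z:G\to\C$ be the holomorphic homomorphism with kernel $G_1$ and $X\bar z=1$. It defines an element of $\OO(Y)\subset A$ which is fixed by $\Ad(Q)$ and vanishes at $o$. Hence $z\in\ca$. A polynomial section of $z$ through the identity identifies $\pi^\infty$ with $\Sch(\C,\pi_1^\infty)$. Evaluation $\rho$ at $z=0$ is $\q_1$-linear, and $X$ acts as $\partial_{\bar z}$ plus a polynomial in $z,\bar z$ whose coefficients are operators on $\pi_1^\infty$.

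We claim that $f\mapsto(u\mapsto\rho(uf))$ gives an exact sequence of $\q$-modules
\begin{equation}\label{seq}
0\to\pi^\infty\xrightarrow{\ z\ }\pi^\infty\to\Hom_{U(\q_1)}(U(\q),\pi_1^\infty)\to0.
\end{equation}
The last term is the space of all sequences in $\pi_1^\infty$, and $f$ is sent to $(\rho(X^kf))_{k\geq0}$. This sequence is obtained from $(\partial_{\bar z}^kf(0))_{k\ge0}$ by a unitriangular transformation. By Borel's lemma, the latter sequence can be prescribed arbitrarily. It vanishes exactly when the Taylor series of $f$ at $0$ is divisible by $z$. By Borel's lemma again, and since functions flat at $0$ are divisible by $z$, this happens exactly when $f\in z\pi^\infty$. The claim follows.

Tensor \eqref{seq} with a unipotent module $E$. By Shapiro's lemma we get exact sequences, natural in $E$,
\begin{multline*}
H^{j-1}(\q,\pi^\infty\otimes E)\to H^{j-1}(\q_1,\pi_1^\infty\otimes E)\\
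\to H^j(\q,\pi^\infty\otimes E)\xrightarrow{\ z\ }H^j(\q,\pi^\infty\otimes E).
\end{multline*}
Pass to the limit over $E\subset\OO(Q)$. By \eqref{one}, $z$ is injective on $\Phi^j(\pi^\infty)$ for $j\neq s_1+1=s$. Since $z$ is fixed by $\Ad(Q)$, its action here is the one of Lemma \ref{zuck}, which is locally nilpotent by Lemma \ref{semi}. Hence $\Phi^j(\pi^\infty)=0$ for $j\neq s$.

Finally take $E=\C$ and $j=s$. The first term of the sequence vanishes by \eqref{deg}. The element $z$ preserves the line $W_\om^\q$ and is nilpotent on it, so it kills it. By Lemma \ref{semi}, $z$ then kills $H^s(\q,\pi^\infty)=\Phi^s(\pi^\infty)^\q$. Therefore $H^s(\q,\pi^\infty)\cong H^{s_1}(\q_1,\pi_1^\infty)=\C$.

This proves \eqref{ind} and Theorem B. \qed

\section{Proof of Theorem A}

Suppose first that $L$ has a metric with invariant curvature $\Theta=-i\om$, and let $\nabla$ be its Chern connection. For $x,y\in\g$ we have
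$$[\nabla_x,\nabla_y]=\nabla_{[x,y]}-i\om(x,y).$$
So the horizontal lifts of $\g$ and the vertical vector field make the unit circle bundle into a compact quotient of $\tilde G$ by a discrete subgroup. Consequently $L^2(M,L)$ is a Hilbert sum of $\om$-representations with finite multiplicities, and its space of smooth vectors is $C^\infty(M,L)$.

The Dolbeault complex of $L\otimes\mathcal E$ is $C^*(\q,C^\infty(M,L)\otimes E)$. Its differential and the adjoint of its differential are built from elements of $U$ and constant matrices. They therefore commute with the projections onto the irreducible summands, and the components of a harmonic form are harmonic. By Theorem B, only the summands equivalent to $\pi_\om$ contain nonzero harmonic forms. Hence
\begin{equation}\label{mats}
H^*(\q,\pi_\om^\infty\otimes E)^{\oplus m(L)}\cong H^*(\q,C^\infty(M,L)\otimes E)
\end{equation}
for all unipotent $E$, the map being induced by inclusion. Together with Theorem B, this proves (ii) for such $L$.

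This applies to the trivial bundle with its constant metric. There $\pi_0$ is the trivial representation, and it occurs only on the constants. So the complex of forms whose coefficients in an invariant frame have mean zero is acyclic for $\debar$. By conjugation it is also acyclic for $\partial$.

Now let $L$ be arbitrary, and let $\Theta'$ be the curvature of some metric. Averaging the coefficients commutes with $\partial$ and $\debar$. So $\Theta'=\Theta+\eta$, where $\Theta$ is invariant and $\eta$ is a closed $(1,1)$-form with mean zero. Write $\eta=\debar\alpha$, with $\alpha$ of type $(1,0)$ and mean zero. The $(2,0)$-form $\partial\alpha$ is $\debar$-closed with mean zero, so it vanishes. Hence $\alpha=\partial f$ and $\eta=\debar\partial f$. Since $\eta$ is purely imaginary, we may take $f$ real. Multiplying the metric by $e^{-f}$ gives a metric with curvature $\Theta$.

If two metrics with invariant curvature have ratio $e^f$, then $\debar\partial f$ is invariant and has mean zero. So it vanishes, and $f$ is constant. This proves (i) and completes the proof of (ii). \qed

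\medskip
\noindent{\it Proof of the Corollary.} (1) Theorem A gives the vanishing for $q<s$, and $h^s(M,L)=m(L)$ because $\dim W_\om^\q=1$. The canonical bundle is trivial, since $\Lambda^{n,0}$ is a trivial module. The bundle $L^{-1}$ has index $r$, and $m(L^{-1})=m(L)$ by complex conjugation. The remaining assertions follow from Serre duality.

(2) The subalgebra $\mathfrak p=\q+\kk_\C$ is maximal isotropic. The annihilator of a module induced from a polarization does not depend on the polarization \cite[Theorem 6.1.4]{Di2}. Hence $I_{\pi_\om}$ annihilates $U\otimes_{U(\mathfrak p)}\C$. As $I_{\pi_\om}$ is $*$-stable, it also annihilates $\Hom_{U(\bar{\mathfrak p})}(U,\C)$. The vectors of this module on which $\q$ acts nilpotently form an object $N$ of $\CC(A)$. Since $\bar{\mathfrak p}+\q=\g_\C$ and $\bar{\mathfrak p}\cap\q=\kk^{0,1}$, the $Q$-module $N$ is $\OO(\exp\kk^{0,1}\backslash Q)$. In particular $\dim N^\q=1$, so $N\cong W_\om$ by Lemma \ref{semi}. Shapiro's lemma for unipotent groups now gives $H^*(\q,W_\om\otimes E)\cong H^*(\kk^{0,1},E)$.

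(3) By (2) the cohomology is concentrated in degree $s$, and $h^{p,s}(M,L)=\binom npm(L)$. The tangent bundle is smoothly trivial, so the Riemann--Roch theorem gives $(-1)^sm(L)=c_1(L)^n/n!$.

(4) Here $m(L)$ is the dimension of the space of parallel sections. A nonzero parallel section trivializes $L$, and the converse follows from the uniqueness of the metric. \qed

\section{Proof of Theorem C}

In this section $\q=\cb^{0,1}$, $E=\Lambda^{p,0}$ and $V=C^\infty(B)$. Averaging over the fibres of $M\to B$ gives a $G$-invariant decomposition $C^\infty(M)=V\oplus V_0$.

The fibres are compact nilmanifolds with the invariant complex structure $J|_\cf$. The $\cf^{0,1}$-module $E$ is unipotent, because $\cf$ is a nilpotent ideal. By \eqref{mats}, the harmonic forms of a fibre with values in $\mathcal E$ are invariant, so their number does not depend on the fibre. The fibrewise Green operator therefore depends smoothly on the fibre, and it contracts $C^*(\cf^{0,1},V_0\otimes E)$. The Hochschild--Serre spectral sequence of the ideal $\cf^{0,1}$ gives $H^*(\g^{0,1},V_0\otimes E)=0$. Hence
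$$H^{p,*}_{\debar}(M)=H^*(\g^{0,1},V\otimes E).$$

For each weight $\nu$ as in the statement, let $\g^{0,1}\oplus\q$ act on
$$T_\nu=\OO(Q)\otimes(V\otimes\C_\nu)\otimes(\C_{-\nu}\otimes E).$$
The summand $\q$ acts by $\theta$ on the first two factors. The summand $\g^{0,1}$ acts by $\lambda$, through its quotient $\q$, and on the last factor. Restriction to the graph of $\g^{0,1}\to\q$, followed by evaluation at the identity, defines a map
$$\bigoplus_\nu H^*(\g^{0,1}\oplus\q,T_\nu)\to H^*(\g^{0,1},V\otimes E).$$
Compare the Hochschild--Serre spectral sequences of the ideal $\cf^{0,1}$ on the two sides. On their $E_2$ terms we find the maps of Lemma \ref{ss} for the $\q$-modules $V\otimes\C_\nu$ and $\C_{-\nu}\otimes H^b(\cf^{0,1},E)$. By that lemma, the $\nu$-th summand maps isomorphically onto the contribution of the generalized weight space of weight $\nu$ in $H^b(\cf^{0,1},E)$. So our map is an isomorphism.

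Finally $V\otimes\C_\nu=C^\infty(B,L_\nu)$ as a $\q$-module. By \eqref{mats} and Section 5, $\Phi^j(V\otimes\C_\nu)$ is $W_\nu^{\oplus m(L_\nu)}$ for $j=s_\nu$ and zero otherwise. Taking the cohomology of the summand $\q$ first, we obtain
$$H^q(\g^{0,1}\oplus\q,T_\nu)\cong\C^{m(L_\nu)}\otimes H^{q-s_\nu}(\g^{0,1},W_\nu\otimes\C_{-\nu}\otimes E).\qed$$

\section{Examples}

\noindent{\it Example 1.} In general $H^*(\q,W_\om\otimes E)$ differs from $H^*(\kk^{0,1},E)$, so the module $W_\om$ cannot be eliminated from Theorem B.

Let $\q$ be abelian with basis $X_1,X_2,X_3$, and let the nonzero brackets of $\g_\C$ be $[X_3,\bar X_2]=X_1$ and its conjugate. Let the nonzero values of $\om$ be $\om(X_1,\bar X_2)=\om(X_2,\bar X_1)=i$. Then $\kk^{0,1}=\C X_3$. The operators
$$X_1=\partial_1,\quad X_2=\partial_2,\quad X_3=\tfrac12\partial_1^2,\qquad\bar X_1=t_2,\quad\bar X_2=t_1,\quad\bar X_3=-\tfrac12t_2^2$$
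make $\C[t_1,t_2]$ a simple $U$-module. The vector $1$ is killed by $\q$ and does not lie in $\qb\,\C[t_1,t_2]$, so this module is $W_\om$.

Suppose that $X_j$ acts on $E$ by the nilpotent operator $T_j$. The elements of $W_\om\otimes E$ killed by $X_1$ and $X_2$ are the polynomials $e^{-t_1T_1-t_2T_2}v$, $v\in E$. Therefore
$$H^0(\q,W_\om\otimes E)\cong\ker(T_3+\tfrac12T_1^2),\qquad H^0(\kk^{0,1},E)=\ker T_3.$$
These have different dimensions if $T_3=0$ and $T_1^2\neq0$.

\medskip
\noindent{\it Example 2.} The multiplicities in Theorem C can be unbounded for a fixed pair $(G,J)$. We build on the line bundle over a Kodaira surface used in \cite{OV}. Let $G=\C\times\C\times\C^2$ with the product
$$(a,b,w)(a',b',w')=\big(a+a',\ b+b'+\bar aa',\ w+\operatorname{diag}(e^t,e^{-t})w'\big),$$
where $t=\operatorname{Re}b-\frac12|a|^2$. The function $t$ is a homomorphism, $G$ is completely solvable, and left translations are holomorphic.

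Put $\mu=(3+\sqrt5)/2$. The matrix $\operatorname{diag}(\mu,\mu^{-1})$ is conjugate to an element of $SL(2,\Z)$, so it preserves a lattice $\Lambda\subset\C^2$. For an integer $d\geq1$, put $\Lambda_d=\Z+2\pi id\,\Z$ and
$$\Gamma_d=\{(a,b,w)\mid a\in\Lambda_d,\ b\in\tfrac12|a|^2+\Z\log\mu+2\pi i\Z,\ w\in\Lambda\}.$$
This is a lattice in $G$. The manifold $M_d=\Gamma_d\backslash G$ is a holomorphic torus bundle over a Kodaira surface, and it satisfies the hypothesis of Theorem C.

For an entire function $\vartheta$, the holomorphic form $\vartheta(a)e^{-b}dw_1$ is $\Gamma_d$-invariant exactly when
$$\vartheta(a+a_0)=e^{\bar a_0a+|a_0|^2/2}\,\vartheta(a)\qquad\text{for all }a_0\in\Lambda_d.$$
The solutions are the theta functions of a line bundle of degree $2d$ on $\C/\Lambda_d$. Hence
$$h^{1,0}(M_d)\geq2d.$$
Thus no single finite dimensional complex attached to $(G,J)$ can contain the Dolbeault cohomology of all compact quotients of $G$, even when $G$ is completely solvable.

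\end{document}
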